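\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,enumerate}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mX}{\mathcal{X}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Salem degree 22 on supersingular Kummer surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sch\"utt constructed explicit automorphisms of Salem degree 22 on the
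supersingular K3 surface of Artin invariant one in every odd characteristic
$p\equiv 2 \bmod 3$. We give a short proof of his theorem which needs no
computer. Our automorphism is the product of the sixteen projections of a
Jacobian Kummer surface with one automorphism of the Jacobian. A congruence
modulo 2 reduces the irreducibility of its characteristic polynomial to a
calculation with $2\times 2$ matrices.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

If an automorphism of a K3 surface has positive entropy, then this entropy is the
logarithm of a Salem number, whose degree is called the Salem degree of the
automorphism. On a projective K3 surface it is bounded by the Picard number. The
value $22$ therefore requires a supersingular surface and, as Esnault and Oguiso
observed \cite{EO}, it prevents the automorphism from lifting to characteristic zero.

The basic case is that of the supersingular K3 surface $X(p)$ of Artin invariant
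one, since the results of Yu \cite{Yu} and Brandhorst \cite{Br2} on higher Artin
invariants are deduced from it. This case has been approached in two ways.
Blanc and Cantat \cite{BC} for $p=2$, and Esnault, Oguiso and Yu \cite{EOY} for
$p=11$ and $p>13$, proved existence through a Zariski density argument, which does
not single out an automorphism. Explicit automorphisms were given for $p=3$ in
\cite{EO}, for odd $p\leq 7919$ by Shimada \cite{Shimada}, for odd
$p\equiv 2\bmod 3$ by Sch\"utt \cite{Schuett}, and for $p\equiv 3\bmod 4$ by
Brandhorst \cite{Br1}. Each of these constructions ends with a machine computation
of the characteristic polynomial of a $22\times 22$ matrix. In this note we prove
Sch\"utt's theorem by hand, using a different automorphism.

\begin{Theorem}[Sch\"utt]
\label{thm}
Let $p\equiv 2\bmod 3$ be an odd prime. Then $X(p)$ carries an explicit
automorphism $g$ of Salem degree $22$, namely the one in \eqref{eq:g} below.
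For every integer $r\neq 0$, the automorphism $g^r$ lifts to no characteristic
zero model of $X(p)$.
\end{Theorem}

We realise $X(p)$ as the Kummer surface of the Jacobian $A$ of $y^2=x^6+1$. All
factors of $g$ act trivially modulo $2$ on a natural lattice of rank $22$, so the
only cyclotomic factors to be excluded are $x\pm1$. Sixteen of the factors are the
projections from the nodes of the Kummer quartic, and they reduce this question
from $\NS(X(p))$ to $\NS(A)$. There it is settled by comparing two traces.

The ingredients are classical. For the projections and their action on divisors,
see Keum \cite{Keum} and Kond\=o \cite{Kondo}; we derive the formulae we need.
Products of double plane involutions are also the source of Shimada's examples
\cite{Shimada}, and Dolgachev \cite{Dolgachev} obtained Salem numbers from the
projections of Hessian quartics. The congruence argument goes back to Minkowski,
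and our treatment of the sixteen projections is modelled on the usual proof that
a Coxeter element of a finite reflection group has no fixed vector
\cite[\S 3.16]{Humphreys}. Automorphisms of Salem degree $6$ on supersingular
abelian surfaces appear in work of Martin and Mezzedimi \cite[\S 5]{MM}.

Sections \ref{s:Km} and \ref{s:salem} contain two general lemmas. The surface and
the factors of $g$ are set up in Sections \ref{s:model} to \ref{s:h}, and the
theorem is proved in Section \ref{s:g}.

\section{Kummer surfaces}
\label{s:Km}

We work over an algebraically closed field $k$ of odd characteristic $p$ and fix a
prime $\ell\neq p$. The trace $\tr$ of an endomorphism of an abelian variety is
taken on the $\ell$-adic Tate module, or equivalently on $H^1$. The standard facts
on abelian varieties which we use can be found in \cite{Milne}.

Let $A$ be an abelian surface, $\varepsilon:\tilde A\to A$ the blow-up of $A[2]$,
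and
\[
q:\tilde A\to X=\Km(A)
\]
the quotient by $-1$. The exceptional curve $\tilde N_a$ above $a\in A[2]$ maps to
a $(-2)$-curve $N_a$ on the K3 surface $X$, and $q^*N_a=2\tilde N_a$. Put
$\kappa=q_*\varepsilon^*:\NS(A)\to\NS(X)$. Since $-1$ acts trivially on $\NS(A)$,
we have $q^*\kappa(D)=2\varepsilon^*D$, whence
\begin{equation}
\label{eq:kappa}
\kappa(D).\kappa(D')=2\,D.D',\qquad \kappa(D).N_a=0.
\end{equation}
We will work throughout with the sublattice
\[
\Lambda=L\oplus\bigoplus_{a\in A[2]}\Z N_a\subset\NS(X),
\qquad L=\kappa(\NS(A)).
\]
It has finite index, because its rank is $\rho(A)+16=\rho(\tilde A)\geq\rho(X)$.

Group automorphisms of $A$ and translations $\tau_a$ by points $a\in A[2]$ descend
to $X$, where we denote them by the same letters. The map $\kappa$ is equivariant
for them. In particular, $\tau_a$ acts trivially on $L$ and sends $N_b$ to $N_{a+b}$.

\begin{Lemma}
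\label{lem:ab}
Let $h$ be an automorphism of $A$ of the form $h=1+2e$ with $e\in\End(A)$.
\begin{enumerate}[(i)]
\item $h^*$ fixes each $N_a$, preserves $L$ and acts trivially on $\Lambda/2\Lambda$.
\item If $\tr(h^{-1})\neq\pm\tr(h)$, then neither $1$ nor $-1$ is an eigenvalue of
$h^*$ on $L$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The automorphism $h$ fixes $A[2]$ pointwise. For $D\in\NS(A)$, the map
$f\mapsto f^*D$ is quadratic on $\End(A)$ by the theorem of the cube. The
parallelogram law for $1+e$ and $e$ reads
\[
h^*D+D=2(1+e)^*D+2e^*D,
\]
so $h^*D\equiv D$ modulo $2\NS(A)$.

(ii) Let $\gamma_1,\dots,\gamma_4$ be the eigenvalues of $h$ on $H^1(A,\Q_\ell)$.
Their product is $\deg h=1$. Suppose that $\lambda=\pm1$ is an eigenvalue of $h^*$
on $\NS(A)$. Since $\NS(A)\otimes\Q_\ell$ embeds into $H^2=\bigwedge^2H^1$, we may
assume that $\gamma_1\gamma_2=\lambda$. Then also $\gamma_3\gamma_4=\lambda$, and
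\[
\tr(h^{-1})=\gamma_1^{-1}+\gamma_2^{-1}+\gamma_3^{-1}+\gamma_4^{-1}
=\lambda(\gamma_2+\gamma_1+\gamma_4+\gamma_3)=\lambda\tr(h). \qedhere
\]
\end{proof}

\section{Salem polynomials and congruences}
\label{s:salem}

By a \emph{Salem polynomial} we mean a monic irreducible polynomial in $\Z[x]$ with
real roots $\alpha>1$ and $1/\alpha$, all of whose other roots lie on the unit
circle. For an automorphism $g$ of a K3 surface $X$, we write $\mu(g^*)$ for its
characteristic polynomial on $\NS(X)$. If $\rho(X)=22$, this is also the
characteristic polynomial on $H^2(X,\Q_\ell(1))$, and $g$ has Salem degree $22$
exactly when $\mu(g^*)$ is a Salem polynomial.

The following criterion combines Minkowski's congruence argument with a well-known
property of hyperbolic lattices (compare \cite{McM} and \cite[Prop.~3.1]{EO}).

\begin{Lemma}
\label{lem:salem}
Let $g\in\Aut(X)$ preserve a sublattice $\Lambda\subset\NS(X)$ of finite index.
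Assume that $g^*$ acts trivially on $\Lambda/2\Lambda$ and that neither $1$ nor
$-1$ is an eigenvalue of $g^*$ on $\Lambda$. Then $\mu((g^r)^*)$ is a Salem
polynomial for every integer $r\neq0$.
\end{Lemma}

\begin{proof}
Suppose that a root of unity $\zeta$ is an eigenvalue of $g^*$. Since $(g^*-1)/2$
is an endomorphism of $\Lambda$, the number $(\zeta-1)/2$ is an algebraic integer.
As $\zeta\neq\pm1$, all its conjugates have absolute value strictly between $0$ and
$1$, so its norm is not an integer. This contradiction shows that no eigenvalue of
$g^*$, and hence none of $f=(g^r)^*$, is a root of unity. By Kronecker's theorem,
every irreducible factor of $\mu(f)$ thus has a root of absolute value greater
than $1$.

As $f$ is an isometry, its generalised eigenspaces for $\lambda$ and $\lambda'$ are
orthogonal unless $\lambda\lambda'=1$. The sum of those with $|\lambda|>1$ is
therefore totally isotropic. It is defined over $\R$, so it has dimension at most
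one by the Hodge index theorem. Consequently $\mu(f)$ is irreducible and has exactly
one root $\alpha$ with $|\alpha|>1$, which is real. It is positive, because its
eigenvector is isotropic and $f$ preserves the positive cone. Finally, the
eigenvalues of an isometry are stable under inversion, so all roots other than
$\alpha^{\pm1}$ lie on the unit circle.
\end{proof}

\section{A Kummer model of $X(p)$}
\label{s:model}

A K3 surface of Picard number $22$ has N\'eron--Severi lattice of discriminant
$-p^{2\sigma}$ for an integer $\sigma\geq1$, its Artin invariant \cite{Artin}. Up to
isomorphism, $X(p)$ is the only one with $\sigma=1$ \cite{Ogus}.

From now on, let $p\equiv2\bmod3$ be odd. Consider the smooth projective curves
\[
E:\; y^2=x^3+1,\qquad C:\; y^2=x^6+1,
\]
and put $A=\Jac(C)$ and $X=\Km(A)$.

Let $\omega\in\Aut(E)$ multiply $x$ by a primitive cube root of unity, let
$i=1+2\omega$, and let $j:(x,y)\mapsto(x^p,y^p)$ be the Frobenius endomorphism.
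Cubing is bijective on $\F_p$, so $\#E(\F_p)=p+1$ and $j^2=-p$. Moreover
$j\omega=\omega^pj=\omega^2j$ and $1+\omega+\omega^2=0$. In $\End(E)$ we thus have
\begin{equation}
\label{eq:quat}
i^2=-3,\qquad j^2=-p,\qquad ji=-ij,\qquad (ij)^2=-3p.
\end{equation}
Each of $i,j,ij$ anticommutes with an isogeny and therefore has trace zero. It
follows that $1,i,j,ij$ are pairwise orthogonal for the degree form, with degrees
$1,3,p,3p$.

To pass from $E\times E$ to $A$, we use the two double covers $C\to E$ given by
\[
f_1(x,y)=(x^2,y),\qquad f_2(x,y)=(x^{-2},yx^{-3}).
\]
They define homomorphisms
\[
\varphi=f_1^*+f_2^*:E\times E\to A,\qquad
\psi=(f_{1*},f_{2*}):A\to E\times E.
\]
The general fibres of $f_1$ and $f_2$ are $\{(\pm x,y)\}$ and $\{(x,y),(-x,-y)\}$.
Each cover sends a fibre of the other to a pair of opposite points of $E$, so
$f_{2*}f_1^*=f_{1*}f_2^*=0$. Hence $\psi\varphi=2$. In particular $\varphi$ and
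$\psi$ are isogenies of degree dividing $16$, and $\varphi\psi=2$ as well.

\begin{Proposition}
\label{prop:model}
The surface $X$ is isomorphic to $X(p)$.
\end{Proposition}

\begin{proof}
The lattice $\NS(E\times E)$ is the orthogonal sum of the hyperbolic plane spanned
by the two factors and of $\End(E)$ with the form $-2\deg$. By means of $1,i,j,ij$,
it contains a sublattice of rank $6$ and discriminant $-144p^2$. The map
$\kappa\psi^*$ multiplies the intersection form by a power of $2$. Adding the
sixteen curves $N_a$, we obtain a sublattice of $\NS(X)$ of rank $22$ whose
discriminant is $-9p^2$ times a power of $2$. Thus $\rho(X)=22$, and $\sigma=1$
because $p\geq5$.
\end{proof}

\section{Sixteen involutions}
\label{s:inv}

Write $P\mapsto\bar P$ for the hyperelliptic involution of $C$. The morphism
\[
\Sym^2C\to A,\qquad P+Q\mapsto[P+Q-K_C],
\]
is the blow-up of the origin, and $-1$ lifts to $P+Q\mapsto\bar P+\bar Q$. So
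$\tilde A$ is the blow-up of $\Sym^2C$ in the fifteen sums $W+W'$ of two distinct
Weierstrass points. The function $x$ induces a finite morphism
$\Sym^2C\to\Sym^2\PP^1=\PP^2$ of degree $4$ which is invariant under $-1$. We obtain
a morphism
\[
\pi:X\to\PP^2
\]
of degree $2$. It contracts the curves $N_b$ with $b\neq0$ to the fifteen distinct
points $x(W)+x(W')$ and is finite over their complement. In the coordinates
$s=x_1+x_2$, $t=x_1x_2$, $w=y_1y_2$, it exhibits $X$ birationally as the double plane
\[
w^2=\prod_{\theta^6=-1}(t-\theta s+\theta^2).
\]
The covering involution $\iota:w\mapsto-w$ is an automorphism of $X$, as is every
birational self-map of a K3 surface. For $a\in A[2]$ we set
\[
\iota_a=\tau_a\circ\iota\circ\tau_a\in\Aut(X).
\]
These are the involutions classically obtained by projecting the Kummer quartic
from its nodes. Let $\Theta\in\NS(A)$ be the class of the curve $C\subset A$ and
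put $H=\kappa(\Theta)\in L$, so that $H^2=2\Theta^2=4$.

\begin{Lemma}
\label{lem:inv}
For $u\in L$ and $b\neq a$, one has
\[
\iota_a^*u=-u+(u.H)(H-N_a),\qquad
\iota_a^*N_a=2H-3N_a,\qquad
\iota_a^*N_b=N_b.
\]
In particular, $\iota_a^*$ preserves $\Lambda$ and acts trivially on
$\Lambda/2\Lambda$.
\end{Lemma}

\begin{proof}
Conjugating by $\tau_a$, we may assume that $a=0$. Let $B\in\NS(X)$ be the
pull-back of a line under $\pi$. For general $P\in C$, the line $x(P)+\PP^1$ pulls
back to the sum of the curves $P+C$ and $\bar P+C$ on $\Sym^2C$. Their images in
$A$ are smooth curves of class $\Theta$ which contain the origin and no other point
of $A[2]$. Hence $q^*B=2(\varepsilon^*\Theta-\tilde N_0)=q^*(H-N_0)$, that is,
\[
B=H-N_0,\qquad B^2=2.
\]
Let $V\subset\NS(X)\otimes\Q$ be the non-degenerate subspace spanned by the pairwise
orthogonal classes $B$ and $N_b$, $b\neq0$. The involution $\iota$ fixes each of
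these classes. For any divisor $D$, the divisors $D+\iota^*D$ and $\pi^*\pi_*D$
differ only by contracted curves, so the class of $D+\iota^*D$ lies in $V$.
Therefore $\iota^*=-1$ on $V^\perp$. For a class $v$ orthogonal to all $N_b$ with
$b\neq0$, this gives
\[
\iota^*v=-v+(v.B)B.
\]
Taking $v=u$ and $v=N_0$ yields the formulae. The last assertion follows because
$u.H$ is even by \eqref{eq:kappa}.
\end{proof}

\section{An automorphism of the Jacobian}
\label{s:h}

The integer matrices
\[
n_1=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
n_2=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
n_3=\begin{pmatrix}1&-1\\1&-1\end{pmatrix}
\]
have square zero. Viewing endomorphisms of $E\times E$ as $2\times2$ matrices over
$\End(E)$, we therefore get mutually inverse automorphisms
\begin{align*}
M&=(1+4i\,n_1)(1+4j\,n_2)(1+4ij\,n_3),\\
M^{-1}&=(1-4ij\,n_3)(1-4j\,n_2)(1-4i\,n_1).
\end{align*}
Write $M^{\pm1}=1+4M_\pm$. Since $\varphi$ has the inverse $\psi/2$ up to isogeny,
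both elements
\[
\varphi M^{\pm1}\varphi^{-1}=1+2\varphi M_\pm\psi
\]
of $\End(A)\otimes\Q$ lie in $\End(A)$. Thus
\[
h=\varphi M\varphi^{-1}=1+2\varphi M_+\psi
\]
is an automorphism of $A$ of the form considered in Lemma \ref{lem:ab}.

\begin{Lemma}
\label{lem:h}
Neither $1$ nor $-1$ is an eigenvalue of $h^*$ on $L$.
\end{Lemma}

\begin{proof}
For $e\in\End(E)$ and an integer matrix $n$, the trace of $e\,n\in\End(E\times E)$
is $\tr(e)$ times the matrix trace of $n$. Now expand the products defining $M$ and
$M^{-1}$. The endomorphisms $i,j,ij$ have trace zero, and by \eqref{eq:quat} the
product of any two distinct ones is an integer multiple of the third. So only the
constant and the cubic term contribute to the trace. The cubic terms are
\[
64\,(ij)^2\,n_1n_2n_3
\qquad\text{and}\qquad
-64\,(ij)(ji)\,n_3n_2n_1=64\,(ij)^2\,n_3n_2n_1.
\]
The matrices $n_1n_2n_3$ and $n_3n_2n_1$ have traces $1$ and $-1$, and the integer
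$(ij)^2$ has trace $2(ij)^2$ on $E$. Hence
\[
\tr(h^{\pm1})=\tr(M^{\pm1})=4\pm128\,(ij)^2=4\mp384p,
\]
and Lemma \ref{lem:ab}(ii) applies.
\end{proof}

\section{The non-liftable automorphism}
\label{s:g}

Number the points of $A[2]$ from $1$ to $16$ in any order, index the curves $N_a$
and the involutions $\iota_a$ accordingly, and define
\begin{equation}
\label{eq:g}
g=\iota_1\circ\iota_2\circ\dots\circ\iota_{16}\circ h\in\Aut(X).
\end{equation}

\begin{Lemma}
\label{lem:g}
Neither $1$ nor $-1$ is an eigenvalue of $g^*$ on $\Lambda$.
\end{Lemma}

\begin{proof}
Every $v\in\Lambda\otimes\Q$ can be written uniquely as
\[
v=z+dH+\sum_{m=1}^{16}c_mN_m,\qquad z\in L\otimes\Q,\quad z.H=0.
\]
By Lemma \ref{lem:inv}, the involution $\iota_m^*$ acts by
\begin{equation}
\label{eq:step}
z\mapsto-z,\qquad d\mapsto3d+2c_m,\qquad c_m\mapsto-4d-3c_m,
\end{equation}
and it leaves the other coefficients unchanged.

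Suppose that $g^*v=\lambda v$ with $\lambda=\pm1$, and apply the factors of
$g^*=h^*\iota_{16}^*\cdots\iota_1^*$ to $v$ one at a time. Let $d_m$ be the
coefficient of $H$ after $m$ steps, starting from $d_0=d$. The coefficient of $N_m$
is changed by $\iota_m^*$ and by no other factor. Hence
\[
\lambda c_m=-4d_{m-1}-3c_m,\qquad d_m=3d_{m-1}+2c_m.
\]
Solving these equations, and using $\lambda^2=1$ in the last step, we find
\begin{equation}
\label{eq:rec}
c_m=-\frac{4\,d_{m-1}}{\lambda+3},\qquad
d_m=\frac{3\lambda+1}{\lambda+3}\,d_{m-1}=\lambda\,d_{m-1}.
\end{equation}
Since $16$ is even, the sixteen involutions together return both $z$ and $d$ to
their initial values. Comparing the components of $g^*v=\lambda v$ in $L\otimes\Q$
gives
\[
h^*(z+dH)=\lambda(z+dH).
\]
By Lemma \ref{lem:h}, this forces $z=0$ and $d=0$. Then all $c_m$ vanish by
\eqref{eq:rec}, so $v=0$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm}}

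By Proposition \ref{prop:model}, $g$ is an automorphism of $X(p)$. It preserves
$\Lambda$ and acts trivially on $\Lambda/2\Lambda$, since each of its factors does
by Lemmas \ref{lem:ab}(i) and \ref{lem:inv}. Lemmas \ref{lem:g} and \ref{lem:salem}
now show that $\mu((g^r)^*)$ is a Salem polynomial of degree $22$ for every
$r\neq0$.

The statement on lifting follows by the argument of Esnault and Oguiso \cite{EO}.
Let $R$ be a discrete valuation ring with residue field $k$ and fraction field $K$
of characteristic zero, and let $\mX$ be a smooth proper model of $X(p)$ over $R$.
Suppose that $g^r$ lifts to an automorphism of $\mX$. The specialisation map
\[
\NS(\mX_{\bar K})\to\NS(X(p))
\]
is injective and equivariant (see \cite[\S 2.3]{EOY}). Its image is thus a
$(g^r)^*$-stable sublattice whose rank is the Picard number of a projective K3
surface in characteristic zero, so it lies between $1$ and $20$. This is
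impossible, as $\mu((g^r)^*)$ is irreducible of degree $22$.
\qed

\begin{Remark}
The proof does not require the characteristic polynomial, but it does yield a
formula for it. By \eqref{eq:step}, the diagonal block of $g^*$ belonging to
$N_1,\dots,N_{16}$ is triangular with diagonal entries $-3$. Eliminating the $c_m$
as in \eqref{eq:rec}, with an indeterminate $x$ in place of $\lambda$, computes the
corresponding Schur complement in $x-g^*$. The result is
\[
\mu(g^*)=(x+3)^{16}\det(x-h^*\circ\delta),
\]
where $\delta$ is the endomorphism of the six-dimensional space $L\otimes\Q(x)$
which multiplies $H$ by $\bigl(\frac{3x+1}{x+3}\bigr)^{16}$ and is the identity on
the orthogonal complement of $H$.
\end{Remark}

\begin{Remark}
The congruence on $p$ only serves to write down $C$, $i$ and $j$. For every prime
$p\geq5$ there is a smooth curve of genus $2$ whose Jacobian is isomorphic to
$E\times E$ for a supersingular elliptic curve $E$ \cite{IKO}, and
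$\Km(E\times E)\cong X(p)$ \cite{Ogus}. Lemma \ref{lem:inv} holds for this curve
with the same proof. Choose non-zero anticommuting elements $i,j$ of the quaternion
order $\End(E)$ and take $h=M$. The proof of Lemma \ref{lem:h} still gives
$\tr(h^{\pm1})=4\pm128(ij)^2$, where $(ij)^2$ is a non-zero integer. So
\eqref{eq:g} defines an automorphism of Salem degree $22$ on $X(p)$ for every
$p\geq5$.
\end{Remark}

\end{document}
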